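# A Small Counterexample Property for Fault-Tolerant Distributed Algorithms with Unboundedly Many Rounds

Claude

*Autonomous unpublished manuscript*

## Abstract

Consensus algorithms tolerate faults by repeating rounds in which processes count messages and compare the counts with thresholds such as $n-t$. If the number of rounds is bounded, safety and liveness can be decided for all numbers of processes. If it is not, even safety is undecidable, and the known general methods have no guarantee of success.

We show that an arbitrarily small slack in the thresholds removes the undecidability. Given a round-based threshold automaton, a linear resilience condition, any LTL specification and $\varepsilon>0$, our procedure uses polynomial space and gives one of two answers. Either it proves the specification for all admissible parameters, or it finds a system of bounded size that violates the specification when thresholds may be missed by an $\varepsilon$-fraction of the processes. The slack does not grow with the number of rounds, and tests for "some process" and "all processes" stay exact.

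For algorithms with the usual guards $t+1$ and $n-t$, it follows that the optimal resilience ratio is computable, and that correctness under $t<\rho n$ is decidable at every other ratio $\rho$. The exception cannot be removed, even if processes only wait for majorities. The method extends to timestamps as used in Paxos.

## 1. Introduction

Replicated databases, coordination services and blockchains survive machine failures because their replicas run a consensus algorithm. Such an algorithm cannot promise to finish after a fixed number of message exchanges. It proceeds in rounds, and tries again whenever delays or faults spoil a round. Its designers claim correctness for every number $n$ of processes and every number $t$ of faults that satisfy a resilience condition, such as $n>3t$. A proof must therefore cover two unbounded quantities at once: processes and rounds.

```
var x : {0,1}                    // initially the input
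in every round:
  send x to all
  if at least n - t values are received then
    x := a most frequent received value
    if n - t received values equal x then decide x
```
*Figure 1. A binary version of the OneThirdRule algorithm [10], for $n>3t$.*

Figure 1 shows a typical example. Processes ignore the identities of senders, and act when the number of messages of some kind reaches a threshold. Konnov, Lazić, Veith and Widder [21] modeled such algorithms by threshold automata. They proved that a violation of a specification, in a fragment of LTL, has a counterexample of bounded length. This gives a decision procedure for safety and liveness, whose complexity was analyzed in [2]. However, their automata may not send messages inside a loop, which confines the method to boundedly many rounds. They conjectured that lifting their restrictions leads to undecidability. For rounds, this was confirmed in the synchronous model [28], in the asynchronous model [6], and for a combination of the two [15].

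Later work has taken two directions. One obtains decidability for special families, namely syntactic classes of consensus algorithms in the Heard-Of model [3, 23] and automata with boundedly many global synchronizations [15]. The other keeps the model general and gives up completeness. It includes bounded model checking when the diameter happens to be finite [28], user-supplied round invariants [7], predicate abstraction [8, 29], semi-decision procedures [4], and translation into the input of general-purpose model checkers [6]. These methods verify many algorithms. To our knowledge, none is known to succeed on all correct algorithms, even in an approximate sense.

**Contributions.** We give a general method with such a guarantee. Its proofs of correctness are exact. Only its counterexamples are approximate.

1. We define a finite abstraction that records, for every set of locations, the fraction of processes in it, rounded down to a multiple of $1/m$. We prove that every abstract counterexample is followed by real processes, with an error of at most $(|L|+1)/m$ in the guards, where $L$ is the set of locations. The bound holds along infinite runs (Theorem 5.3).

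2. Hence parameterized model checking up to slack $\varepsilon$ is decidable, and PSPACE-complete (Theorem 3.3). There is no restriction on loops or on the LTL formula, and the resilience condition is any formula of quantifier-free linear arithmetic.

3. We turn the slack into statements about unmodified algorithms. With the guards $t+1$ and $n-t$, the optimal resilience ratio is computable (Theorem 6.2). For instance, every such algorithm that is correct for $n>3t$ is automatically verified for $n>(3+\delta)t$, for any $\delta>0$. With arbitrary thresholds between $t+1$ and $n-t$, every algorithm that tolerates $t$ Byzantine faults is automatically verified against $t-\delta n$ faults (Theorem 6.3).

4. Some slack is necessary. Exact safety is undecidable even if every guard waits for $n-t$ identical messages, with $n>2t$ or with $n>3t$ (Theorem 6.4).

5. The procedure extends, in exponential space, to unbounded timestamps with the rule "adopt the value with the highest timestamp in a quorum" (Theorem 7.2).

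The abstraction can also prove tight resilience conditions. We show by hand that $m=3$ suffices for agreement in Figure 1 under $n>3t$, and $m=2$ for the core of Paxos under $n>2t$. We have not implemented the procedure.

## 2. Representation of Round-Based Algorithms

### 2.1 Threshold Automata

We use a variant of the synchronous threshold automata of [28]. A *round-based threshold automaton* is a tuple $\mathcal A=(L,I,C,\Pi,RC,N,\mathcal R)$ with the following components.

- $L$ is a finite set of *locations*, and $I\subseteq L$ contains the initial ones.
- $C$ is a finite set of Boolean *control variables*. They are set by the environment in each round.
- $\Pi$ is a finite set of *parameters* over the natural numbers.
- The *resilience condition* $RC$ is a Boolean combination of linear inequalities over $\Pi$. Its solutions $\mathbf p$ are called *admissible*.
- $N$ is an affine function of the parameters that is positive on admissible values. It gives the number of modeled processes.
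- $\mathcal R$ is a finite set of *rules* $r=(\mathit{from},\mathit{to},\varphi)$, where $\mathit{from},\mathit{to}\in L$ and $\varphi$ is a condition.

A *guard* has the form $\#S\ge\theta$, where $S\subseteq L$ and the *threshold* $\theta$ is an affine function of the parameters. It says that at least $\theta$ processes are in locations of $S$. A *condition* is built with $\wedge$ and $\vee$ from guards, control variables, negated control variables and $\mathit{true}$. All coefficients are integers written in binary.

Negated guards are not needed, because $\#S<\theta$ is equivalent to $\#(L\setminus S)\ge N-\theta+1$. In particular, "some process is in $S$" has threshold $1$, and "no process is in $S$" is the guard $\#(L\setminus S)\ge N$.

**Example 2.1.** For Figure 1, take $L=I=\{0,1\}$ and $N=n$. An auxiliary parameter $\eta$ stands for $\lceil (n-t)/2\rceil$, so $RC$ is $n>3t\wedge n-t\le 2\eta\le n-t+1$. A process may always keep its value. It may move from $1-v$ to $v$ under the guard $\#\{v\}\ge\eta$. The value $v$ can be decided when $\#\{v\}\ge n-t$. ◁

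**Example 2.2.** With $f\le t$ Byzantine processes, only the $N=n-f$ correct processes are modeled, as in [21]. Suppose that the code tests for $\eta$ copies of a message that is sent from the locations in $S$. The faulty processes can make this test succeed if $\#S\ge\eta-f$. By staying silent they can make it fail if $\#S<\eta$. These two cases are the guards
$$\#S\ge N-(n-\eta)\qquad\text{and}\qquad \#(L\setminus S)\ge N-(\eta-1).$$
For $\eta=t+1$ and $\eta=n-t$, the only thresholds that arise are $t+1-f$ and $N-t$. ◁

Control variables model the message of a coordinator, the value of a common coin, or the fact that a round is timely.

### 2.2 Counter Systems

Let $\mathcal G$ be the finite set of guards that occur in the rules or in the specification. A *label* $\lambda$ consists of a valuation of $C$ and a subset of $\mathcal G$, the guards regarded as true. A label *enables* a rule if it satisfies the rule's condition.

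A *trajectory* is an infinite sequence of rules $r_0r_1\dots$ with $r_0.\mathit{from}\in I$ and $r_i.\mathit{to}=r_{i+1}.\mathit{from}$. It describes one process, which is at $r_i.\mathit{from}$ in round $i$. For a family of trajectories, the *counter* $\kappa_i[\ell]$ is the number of those at $\ell$ in round $i$. We write $\kappa_i(S)=\sum_{\ell\in S}\kappa_i[\ell]$.

**Definition 2.3.** Let $\mathbf p$ be admissible. A *run* of the counter system $\mathsf{Sys}(\mathbf p)$ consists of $N(\mathbf p)$ trajectories and a valuation of $C$ for each round. Its label $\lambda_i$ consists of the $i$-th valuation and the guards with $\kappa_i(S)\ge\theta(\mathbf p)$. Every rule taken in round $i$ must be enabled by $\lambda_i$.

All our theorems concern this lockstep semantics. It is the semantics of synchronous and Heard-Of algorithms. Asynchronous algorithms that use messages only in the round they were sent for are brought into this form by known reductions [8, 9, 13]. A process that crashes or waits forever moves to a sink location.

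## 3. Verification Problems: Exact vs. Approximate Counterexamples

As in [21], a formula describes the violations of a specification. We allow any LTL formula $\psi$ in negation normal form, that is, built from conditions with $\wedge,\vee,\mathbf X,\mathbf U,\mathbf R$ and the derived operators $\mathbf F,\mathbf G$. Fairness, assumptions on the environment and the code of a finite-state coordinator are conjuncts of $\psi$.

**Definition 3.1.** A *counterexample* is a run whose sequence of labels satisfies $\psi$. The automaton is *correct* if no admissible $\mathbf p$ has a counterexample.

In Example 2.1, a violation of agreement is described by $\mathbf F(\#\{0\}\ge n-t)\wedge\mathbf F(\#\{1\}\ge n-t)$.

Guards occur only positively. We use this *monotonicity* throughout: adding guards to labels keeps enabled rules enabled, and keeps $\psi$ true.

**Definition 3.2.** In a system of $N$ processes, a guard $\#S\ge\theta$ *$\varepsilon$-holds* for the counters $\kappa$ if

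1. $\kappa(S)\ge\theta-\varepsilon N$,
2. $\theta\ge1$ implies $\kappa(S)\ge1$, and
3. $\theta\ge N$ implies $\kappa(S)\ge\theta$.

An *$\varepsilon$-counterexample* is defined like a counterexample, except that each label contains the guards that $\varepsilon$-hold.

Every counterexample is an $\varepsilon$-counterexample. In an $\varepsilon$-counterexample, each process follows the rules of the automaton, and no process is created, lost or displaced. A quorum may be slightly too small, but it cannot be empty. Statements such as "some process decided 0" and "all processes decided" keep their exact meaning.

**Theorem 3.3.** *There is an algorithm that takes $\mathcal A$, $\psi$ and a rational $\varepsilon>0$ in binary, runs in polynomial space, and does one of the following.*

- *(a) It reports that $\mathcal A$ is correct, and this is true.*
- *(b) It returns an admissible $\mathbf p$, with polynomially many bits, such that $\mathsf{Sys}(\mathbf p)$ has an $\varepsilon$-counterexample.*

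*Distinguishing inputs that have a counterexample from inputs that have no $\varepsilon$-counterexample is PSPACE-complete.*

**Corollary 3.4 (Small counterexample property).** *If there is a counterexample for any admissible parameters, then there is an $\varepsilon$-counterexample with at most exponentially many processes, whose counters and labels form a lasso of at most exponential length.*

Both bounds depend only on the size of $\mathcal A$, $\psi$ and $\varepsilon$. Figure 2 shows the algorithm. Its ingredients are defined in the next section.

```
m := ceil((|L| + 1) / ε)
for each parameter type τ do                          // Sect. 4.1
  if τ is bounded then
    model check its instances exactly
    if some instance p has a counterexample then return p
  else if Abs_m(τ) has an abstract counterexample then  // Sect. 4.2
    return a sufficiently large p of type τ           // Sect. 5
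report "correct"
```
*Figure 2. The verification algorithm.*

## 4. Shapes of Abstract Counterexamples

### 4.1 Profiles and Parameter Types

Fix an integer $m\ge1$.

**Definition 4.1.** The *profile* of a counter vector $\kappa$ with $N$ processes is the function
$$\alpha(S)=\lfloor m\,\kappa(S)/N\rfloor\qquad(S\subseteq L).$$

A profile determines the *support* of $\kappa$, since $\kappa[\ell]>0$ if and only if $\alpha(L\setminus\{\ell\})<m$. It is superadditive:
$$\alpha(S\cup S')\ge\alpha(S)+\alpha(S')\qquad\text{for disjoint }S,S'.\tag{1}$$
Moreover, for nonempty $S$,
$$\textstyle\sum_{\ell\in S}\alpha(\{\ell\})\ge\alpha(S)-|L|+1.\tag{2}$$

The *type* of an admissible $\mathbf p$ records, for each threshold $\theta$ of a guard in $\mathcal G$ and each $j\in\{0,\dots,m\}$, whether $m\theta(\mathbf p)$ is less than, equal to or greater than $jN(\mathbf p)$. There are finitely many types. A type is *unbounded* if $N$ takes arbitrarily large values on it, and *bounded* otherwise.

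**Definition 4.2.** For a type $\tau$, the graph $\mathsf{Abs}_m(\tau)$ has the profiles as vertices. It has a step $\alpha\xrightarrow{\lambda,E}\alpha'$, where $E\subseteq\mathcal R$, if $\lambda$ enables all rules of $E$ and there is a *witness*. A witness consists of an admissible $\mathbf p$ of type $\tau$ and integers $x_r\ge1$ for $r\in E$, with sum $N(\mathbf p)$, such that

- the vectors $\kappa[\ell]=\sum_{r.\mathit{from}=\ell}x_r$ and $\kappa'[\ell]=\sum_{r.\mathit{to}=\ell}x_r$ have profiles $\alpha$ and $\alpha'$, and
- the guards in $\lambda$ are exactly those that hold for $\kappa$ and $\mathbf p$.

So the existence of a step is one query in linear integer arithmetic. Consecutive steps may have unrelated witnesses, even with different numbers of processes. Between two steps, the abstraction thus silently redistributes some processes. If profiles recorded only single locations, these small changes could add up and carry most processes between two disconnected parts of the automaton. Section 5 shows that recording all sets prevents such drift.

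### 4.2 Recurrent Lassos

For liveness, a second source of spurious behavior has to be excluded.

**Example 4.3.** Take the unguarded rules $a\to a$, $a\to b$, $b\to c$ and $c\to c$. With finitely many processes, $b$ is occupied only finitely often. Yet the abstraction has a loop in which $b$ is always occupied, because moving a single process need not change the profile. ◁

An *abstract lasso* is a path $\alpha_0\xrightarrow{\lambda_0,E_0}\alpha_1\xrightarrow{\lambda_1,E_1}\cdots$ that is periodic with some period $P$ from some round $s$ on, and in which the support of $\alpha_0$ is contained in $I$. Its *loop relation* $J$ contains $(u,v)$ if some sequence of rules from $E_s,\dots,E_{s+P-1}$, one from each set, leads from $u$ to $v$.

**Definition 4.4.** An abstract lasso is *recurrent* if the transitive closure $J^+$ is symmetric. An *abstract counterexample* is a recurrent abstract lasso whose labels satisfy $\psi$.

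**Proposition 4.5 (Soundness).** *If $\mathsf{Sys}(\mathbf p)$ has a counterexample and $\mathbf p$ has type $\tau$, then $\mathsf{Abs}_m(\tau)$ has an abstract counterexample.*

*Proof.* Consider the finite system whose states list the location of each of the $N(\mathbf p)$ processes. Its product with a Büchi automaton for $\psi$ has an accepting lasso [30]. So there is a counterexample in which the control valuations and all trajectories have a common period $P$ from some round $s$ on. Its profiles, labels and sets of used rules form an abstract lasso.

Fold the loop into a graph on the pairs $(\ell,\,i\bmod P)$, with the used rules as edges. Every edge lies on the closed walk of a process that uses it. Hence, whenever there is a walk from one vertex to another, there is also a walk back. It follows that $J^+$ is symmetric. ∎

**Example 4.6.** Take $m=3$ in Example 2.1. The profile determines whether fewer than $n/3$ processes hold $1-v$. This is true whenever $\#\{v\}\ge n-t$. In any witness of a step from such a profile, $\#\{1-v\}<n/3<\eta$. So no process leaves $v$, and the next profile has the same property. Thus $\#\{1-v\}\ge n-t$ never holds afterwards, and there is no abstract counterexample. This proves agreement under the tight condition $n>3t$. ◁

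## 5. The Small Counterexample Property

Fix an abstract counterexample. Its *nodes* are the pairs $(\ell,i)$ with $\ell$ in the support of $\alpha_i$. The rules of $E_i$ connect the nodes of round $i$ to those of round $i+1$. Every node has an outgoing rule, and every node after round $0$ has an incoming rule. So every finite path in this graph extends to a trajectory *along the lasso*, that is, one with $r_i\in E_i$ for all $i$.

We realize the lasso with two groups of processes. The first group supplies the quorums. The second keeps every node occupied.

For the first group we use Dilworth's theorem [14]: a finite or infinite partial order without $m+1$ pairwise incomparable elements is a union of $m$ chains.

**Lemma 5.1.** *There are $m$ trajectories along the lasso such that every node $(\ell,i)$ lies on at least $\alpha_i(\{\ell\})$ of them.*

*Proof.* Order the nodes by reachability, and replace each node $(\ell,i)$ by $\alpha_i(\{\ell\})$ pairwise incomparable copies. A chain contains at most one copy of each node and extends to a trajectory. By Dilworth's theorem, it suffices to show that a finite antichain has at most $m$ elements.

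Let $A_i$ be the set of locations $\ell$ such that the antichain contains a copy of $(\ell,i)$, and let $k$ be such that $A_i=\emptyset$ for $i\ge k$. Put $X_0=\emptyset$. Let $X_{i+1}$ be the set of targets of those rules in $E_i$ whose source is in $X_i\cup A_i$. Thus $X_i$ contains the locations that are reachable in round $i$ from earlier elements of the antichain, and so $X_i\cap A_i=\emptyset$.

In a witness of step $i$, every process in $X_i\cup A_i$ moves into $X_{i+1}$. Together with (1), this gives
$$\alpha_{i+1}(X_{i+1})\ \ge\ \alpha_i(X_i\cup A_i)\ \ge\ \alpha_i(X_i)+\sum_{\ell\in A_i}\alpha_i(\{\ell\}).$$
Summing over $i<k$ shows that the antichain has at most $\alpha_k(X_k)\le m$ elements. ∎

The proof compares profiles only within one witness at a time. This is why no error accumulates over the rounds.

**Lemma 5.2.** *There are $K\le|L|\,(s+2^{|L|^2+1}P)$ trajectories along the lasso that together visit every node.*

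*Proof.* The relations on $L$ form a monoid with $2^{|L|^2}$ elements. So $J^k$ is idempotent for some $1\le k\le 2^{|L|^2}$.

We show that $J^k$ is symmetric. Let $u\,J^k\,v$. By recurrence, $v\,J^j\,u$ for some $j\ge1$. Go from $v$ to $u$, and then $k-1$ times around the closed walk of length $k+j$. This takes $j+(k-1)(k+j)=k(j+k-1)$ loops, so $v\,J^k\,u$ by idempotence. Since every node has a successor, $J^k$ is also reflexive on the support of $\alpha_s$.

Replace the loop by its $k$-th power. The loop relation is now an equivalence, and we write $P$ for the new period. Number the copies of the loop $0,1,2,\dots$

For each node before round $s$, take any trajectory through it. For each node $(\ell,i)$ in copy $j\in\{0,1\}$, take a path through it that crosses copy $j$, say from $u$ to $v$. Return from $v$ to $u$ in copy $j+1$, and repeat these two copies forever. This trajectory visits $(\ell,i+2Pq)$ for all $q\ge0$. Together these trajectories visit every node. ∎

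**Theorem 5.3 (Shadowing).** *Consider an abstract counterexample in $\mathsf{Abs}_m(\tau)$, and let $K$ be as in Lemma 5.2. Let $\varepsilon\ge(|L|+1)/m$ and $M\ge m(K+m)$. There are $M$ trajectories along the lasso that visit every node and have the following properties. For every round $i$, every guard $\#S\ge\theta$ in $\lambda_i$, and every admissible $\mathbf p$ of type $\tau$:*

- *(a) $\kappa_i(S)/M\ge\theta(\mathbf p)/N(\mathbf p)-\varepsilon$;*
- *(b) if $\theta(\mathbf p)\ge1$, then $\kappa_i(S)\ge1$;*
- *(c) if $\theta(\mathbf p)\ge N(\mathbf p)$, then $\theta(\mathbf p)=N(\mathbf p)$ and $\kappa_i(S)=M$.*

*In particular, $\mathsf{Sys}(\mathbf p)$ has an $\varepsilon$-counterexample for every admissible $\mathbf p$ of type $\tau$ with $N(\mathbf p)\ge m(K+m)$.*

*Proof.* Take the $K$ trajectories of Lemma 5.2, and $\lfloor(M-K)/m\rfloor$ copies of each trajectory of Lemma 5.1. Fill up to $M$ with further copies of any of them. The support of $\kappa_i$ is then exactly that of $\alpha_i$.

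Let $\mathbf p'$ and $\kappa$ belong to a witness of step $i$, so that $\theta(\mathbf p')\le\kappa(S)\le N(\mathbf p')$. If $\theta(\mathbf p)\le0$, there is nothing to prove. Otherwise $\theta(\mathbf p')\ge1$, because $\mathbf p$ and $\mathbf p'$ have the same type. So $S$ meets the support of $\alpha_i$, which gives (b).

If $\theta(\mathbf p)\ge N(\mathbf p)$, then equality of the types forces $\theta(\mathbf p')=N(\mathbf p')$ and $\theta(\mathbf p)=N(\mathbf p)$. So $S$ contains the support of $\alpha_i$, which gives (c).

For (a), let $z\le m$ be the number of trajectories from Lemma 5.1 that are in $S$ in round $i$. By (2), $z\ge\alpha_i(S)-|L|+1$. Hence
$$\kappa_i(S)\ \ge\ z\,\frac{M-K-m}{m}\ \ge\ \frac{zM}{m}-(K+m)\ \ge\ \frac{(z-1)M}{m}\ \ge\ \bigl(\alpha_i(S)-|L|\bigr)\frac Mm .$$
Moreover,
$$\alpha_i(S)\ \ge\ \Bigl\lfloor\frac{m\theta(\mathbf p')}{N(\mathbf p')}\Bigr\rfloor\ =\ \Bigl\lfloor\frac{m\theta(\mathbf p)}{N(\mathbf p)}\Bigr\rfloor\ >\ \frac{m\theta(\mathbf p)}{N(\mathbf p)}-1 .$$
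The two inequalities give (a).

For $M=N(\mathbf p)$, properties (a)–(c) say that every guard in $\lambda_i$ $\varepsilon$-holds. By monotonicity, the trajectories and the control valuations of the lasso form an $\varepsilon$-counterexample. ∎

Proposition 4.5 and Theorem 5.3 show that both answers of the algorithm in Figure 2 are right. Appendix A gives the resource bounds and completes the proofs of Theorem 3.3 and Corollary 3.4.

## 6. Application to Resilience

The slack relaxes guards, whereas designers state their claims in terms of faults. We now translate one into the other.

### 6.1 Computing the Optimal Resilience

**Definition 6.1.** A *quorum automaton* has the parameters $n,t,f$. Either $N=n$ (benign faults) or $N=n-f$ (Byzantine faults). Every threshold in its rules and in $\psi$ is $1$, or $N$, or $N-kt$ for a constant $k\ge1$. In the Byzantine case, $t+1-f$ is allowed as well.

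By Example 2.2, this covers Byzantine algorithms whose code tests for $t+1$ and $n-t$ messages, including their liveness. For $0\le\rho\le1$, let $RC_\rho$ be the condition $f\le t\wedge t<\rho n$. The *optimal ratio* $\rho^*$ is the supremum of those $\rho$ for which the automaton is correct under $RC_\rho$. The automaton is correct under $RC_\rho$ exactly if $\rho\le\rho^*$.

**Theorem 6.2.** *Given a quorum automaton and $\psi$, the ratio $\rho^*$ can be computed to $b$ binary digits of precision in space polynomial in $b$ and the input. Consequently, one procedure decides correctness under $RC_\rho$ for every rational $\rho\ne\rho^*$.*

*Proof.* Let $\rho+\varepsilon\le1$. We claim that an $\varepsilon$-counterexample for parameters $(n,t,f)$ that satisfy $RC_\rho$ is an exact counterexample for parameters that satisfy $RC_{\rho+\varepsilon}$.

Let $t'=f'=t+\lfloor\varepsilon N\rfloor$. Let $n'=n$ in the benign case and $n'=N+t'$ in the Byzantine case. In both cases $N$ is unchanged. A guard that $\varepsilon$-holds for the old parameters holds for the new ones:

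- The thresholds $1$ and $N$ are not relaxed.
- For the threshold $t+1-f\ge1$, we have $\kappa(S)\ge1=t'+1-f'$.
- For the threshold $N-kt$, integrality gives $\kappa(S)\ge N-kt-\lfloor\varepsilon N\rfloor\ge N-kt'$.

In the benign case, $t'/n'\le t/n+\varepsilon$. In the Byzantine case, $N+t\ge n$, and so $t'/n'\le t/(N+t)+\varepsilon\le t/n+\varepsilon$. The claim follows by monotonicity.

Thus Theorem 3.3, applied with $RC_\rho$, establishes either $\rho^*\ge\rho$ or $\rho^*<\rho+\varepsilon$. Given an interval that contains $\rho^*$, let $\rho$ and $\rho+\varepsilon$ be its trisection points. Either answer removes a third of the interval, so $O(b)$ steps suffice. To decide correctness at $\rho\ne\rho^*$, continue until the interval excludes $\rho$. ∎

### 6.2 Arbitrary Thresholds

Byzantine algorithms also use thresholds such as $2t+1$ and $(n+t)/2$. Call an automaton *Byzantine* if it satisfies the following.

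- $N=n-f$, and the resilience condition is $RC'\wedge f\le t$, where $RC'$ does not mention $f$ and implies $n>2t$.
- Every threshold in the rules and in $\psi$ is $1$, or $N$, or $N-d$. Here $d$ is an affine function that does not mention $f$, and $RC'$ implies $d\ge t$.

By Example 2.2, every threshold $\eta$ in the code with $t+1\le\eta\le n-t$ leads to guards of this form.

**Theorem 6.3.** *Given a Byzantine automaton, $\psi$ and a rational $0<\delta<1$, one can in polynomial space either prove correctness under $RC'\wedge f\le t-\delta n$, or prove that there is an exact counterexample under $RC'\wedge f\le t$.*

*Proof.* Run the algorithm of Figure 2 with the condition $RC'\wedge f\le t-\delta n$ and $\varepsilon=\delta^2$. If it reports correctness, or finds an exact counterexample in a bounded type, we are done. Otherwise an unbounded type has an abstract counterexample.

Choose parameters of that type with $N=n-f\ge2m(K+m)$, and let $M=n-t$. Then $N/2\le M\le(1-\delta)N$. Take the $M$ trajectories of Theorem 5.3. We show that they form a counterexample when $f$ is raised to $t$ and the other parameters are kept.

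Guards of $\lambda_i$ with thresholds $1$ and $N$ hold by (b) and (c). For a guard of $\lambda_i$ with threshold $N-d$, property (a) gives
$$M-\kappa_i(S)\ \le\ M\Bigl(\frac dN+\delta^2\Bigr)\ \le\ (1-\delta)d+\delta^2N\ \le\ d,$$
where the last step uses $d\ge t\ge\delta n\ge\delta N$. So $\kappa_i(S)\ge M-d$, and $M-d$ is the new value of the threshold. ∎

### 6.3 The Slack Is Necessary

The earlier undecidability proofs [6, 15, 28] simulate counter machines. One might hope that algorithms that only wait for majorities, and so cannot test a count for equality, are easier to verify. They are not.

**Theorem 6.4.** *It is undecidable whether a quorum automaton without control variables is correct for $\psi=\mathbf F(\#\{\mathit{bad}\}\ge1)$. This holds for benign faults under $n>2t$, and for Byzantine faults under $n>3t\wedge f\le t$. It holds even if every rule is either an unguarded move to a sink or has a single guard $\#S\ge N-t$, and distinct sets $S$ are disjoint.*

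In such an algorithm, a process broadcasts one message per round and waits for $n-t$ copies of a message. The proof, in Appendix B, uses four majority tests to force a group of processes to split into two parts of less than half its size each. This suffices to simulate a probabilistic automaton. Hence the exception $\rho=\rho^*$ in Theorem 6.2 cannot be removed, and neither $\varepsilon$ in Theorem 3.3 nor $\delta$ in Theorem 6.3 can be zero.

## 7. Algorithms with Timestamps

Processes in Paxos [22] store round numbers, so they are not finite-state. In an *automaton with timestamps*, some rules are marked as *stamping*. Each process has a timestamp, initially $0$. Taking a stamping rule in round $i$ sets it to $i+1$.

Conditions may also contain, without negation, guards $\mathrm{top}(T,S,\theta)$ with $T,S\subseteq L$. Such a guard holds if some process in $T$ has a timestamp $k$ such that at least $\theta$ processes in $S$ have timestamps at most $k$. It *$\varepsilon$-holds* if this is true with $\theta-\varepsilon N$ in place of $\theta$.

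**Example 7.1.** We model binary Paxos with one coordinator per ballot, as in [10], and one round per ballot. The locations $a_v$ and $b_v$ hold the value $v$, and $b_v$ means that $v$ has just been accepted. Processes start in $a_0$ or $a_1$, with $N=n$ and $n>2t$. The control variable $c_v$ says that the coordinator proposes $v$.

A process holding $v$ may always move to $a_v$. Any process may take a stamping rule to $b_v$ under the condition $c_v$. A violation of agreement is described by
$$\mathbf G(\neg c_0\vee\neg c_1)\ \wedge\bigwedge_{v\in\{0,1\}}\Bigl(\mathbf G\bigl(\neg c_v\vee\mathrm{top}(\{a_v,b_v\},L,n-t)\bigr)\wedge\mathbf F(\#\{b_v\}\ge n-t)\Bigr).\quad◁$$

**Theorem 7.2.** *For automata with timestamps, there is an algorithm that runs in exponential space and gives one of the answers (a) and (b) of Theorem 3.3. Theorem 6.2 holds as well, with exponential space, if the thresholds of all $\mathrm{top}$ guards have the form $N-kt$.*

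Let $h_i(\ell)$ be the highest timestamp that a process could have at $\ell$ in round $i$, if it followed any path through the rules used in the earlier rounds. There are at most $|L|$ such values in a round. A process only has to remember how its own timestamp compares with them, which is finite information. Pretending that the timestamps $h_i(\ell)$ are really present only adds behavior. Conversely, boundedly many extra processes make them present forever, and these processes fit into the slack. Appendix C gives the details.

**Example 7.3.** For Example 7.1, consider the following property. More than half of the processes have a timestamp above $h_i(\ell)$ for every occupied location $\ell$ that holds $1-v$. In the finite-state automaton of Appendix C, it is determined by the control variables and the profile with $m=2$.

The property holds in every round with $\#\{b_v\}\ge n-t$. While it holds, the $\mathrm{top}$ guard for $1-v$ is false, so $1-v$ is not proposed. The highest possible timestamp of the value $1-v$ then does not grow, and the property persists. Hence $b_{1-v}$ stays empty. The abstraction thus proves agreement under the tight condition $n>2t$. ◁

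## 8. Conclusions

The short counterexample property of [21] is exact, and rests on restrictions on loops and on the logic. For round-based algorithms we have traded these restrictions for a slack that can be chosen arbitrarily small. For quorum automata, the undecidability that remains is confined to one resilience ratio per algorithm and specification.

Our abstraction is a predicate abstraction, in the line of parametric interval abstraction [20] and guard automata [8, 29]. What is new is a fixed family of predicates with a completeness theorem: if there is no $\varepsilon$-counterexample, the predicates $\#S\ge jN/m$ with $m\ge(|L|+1)/\varepsilon$ suffice for all unbounded types.

Several ingredients have precedents. Deciding a problem up to a perturbation is familiar from timed and hybrid systems [16, 24] and from $\delta$-complete decision procedures [17]. In the perturbed systems of [16, 24], the state itself drifts, whereas here only the evaluation of guards is relaxed. Flows and cuts of tokens over time were used for population control in [11]. Conditions that separate finite from infinite populations, like our recurrence, appear in [1, 5, 18]. Keeping only the order of a few timestamps is the idea behind bounded timestamp systems [19].

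The results have limits. Published algorithms usually claim exactly their optimal ratio. At that ratio, the abstraction may succeed, as in Examples 4.6 and 7.3, but by Theorem 6.4 no method can always do so. Correctness arguments that depend on exactly one process being in some location are not protected against the slack, so leaders should be modeled by control variables. We do not treat unbounded value domains, several timestamps per process, or almost-sure termination. Finally, profiles have exponentially many entries, and a practical tool would have to introduce the sets $S$ on demand.

# APPENDIX

## A. Detailed Proofs for Section 3

Call a number or vector *small* if it has polynomially many bits in the size of the input. The precision $m$ is small.

We use two facts about systems of linear inequalities over the integers, with polynomially many variables and small coefficients [26, Section 17.1]. Both hold regardless of the number of inequalities.

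- A solvable system has a small solution.
- If a linear function is bounded above on the solutions, then its maximum is attained at a small solution.

These facts also apply in the presence of $RC$, by fixing the truth values of its atoms.

**Types.** A type is described by at most two linear constraints per guard, with small coefficients. So there is a small bound $B$ such that a type is unbounded if and only if it contains an admissible $\mathbf p$ with $N(\mathbf p)>B$. If there is such a $\mathbf p$, there is a small one. Hence types can be enumerated and classified in polynomial space.

**Bounded types.** The system $\mathsf{Sys}(\mathbf p)$ depends only on $N(\mathbf p)$ and on the thresholds, truncated to the range from $0$ to $N(\mathbf p)+1$. Each combination of these values with $N(\mathbf p)\le B$ that occurs at all occurs for a small admissible $\mathbf p$. We enumerate these $\mathbf p$.

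Counter vectors are small, and every infinite sequence of counter steps lifts to trajectories. The Büchi automaton for $\psi$ has states of polynomial size and can be explored on the fly [30]. So the usual nondeterministic search for an accepting lasso needs polynomial space.

**Unbounded types.** For fixed $\alpha,\lambda,E,\alpha'$, the conditions on a witness are linear in $\mathbf p$ and the $x_r$, with small coefficients. For example, the profile of $\kappa$ is fixed by the inequalities
$$\alpha(S)\,N(\mathbf p)\le m\,\kappa(S)<(\alpha(S)+1)\,N(\mathbf p)\qquad(S\subseteq L).$$
So every step has a small witness. We store a profile as a small counter vector, and compare two profiles by enumerating all sets $S$.

We now guess a path in the product of $\mathsf{Abs}_m(\tau)$ with the Büchi automaton, one witness at a time. At some point we store the current profile and Büchi state as the start of the loop. From then on we also maintain the composition of the rule sets, as a relation on $L$, and whether an accepting state has been seen. We accept when the stored pair recurs, an accepting state has been seen, and the transitive closure of the relation is symmetric.

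An accepted path is an abstract counterexample. If some instance of type $\tau$ has a counterexample, the lasso constructed in Proposition 4.5 is accepted. The search uses polynomial space, and Savitch's theorem makes it deterministic.

The search has exponentially many states. So if it accepts, it accepts a lasso with small $s$ and $P$. Then $m(K+m)$ has a small upper bound. Since the type is unbounded, it contains a small admissible $\mathbf p$ with $N(\mathbf p)$ above this bound. We find one by enumeration and return it. Theorem 5.3 shows that it has an $\varepsilon$-counterexample.

**Hardness.** Take one location, an unguarded self-loop, and a formula $\psi$ over control variables only. Counterexamples and $\varepsilon$-counterexamples then coincide, and exist exactly if $\psi$ is satisfiable. This problem is PSPACE-hard [27]. Theorem 3.3 follows. ∎

**Proof of Corollary 3.4.** If there is a counterexample, the algorithm must return a small $\mathbf p$. With the labels of Definition 3.2, the product of the counter vectors of $\mathsf{Sys}(\mathbf p)$ with the Büchi automaton has exponentially many states. It has an accepting path, and hence an accepting lasso of exponential length. ∎

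## B. Detailed Proofs for Section 6

We prove Theorem 6.4 by reduction from the following undecidable problem ([12]; see [25, Theorem 1]). Given a probabilistic finite automaton with one start state and transition probabilities in $\{0,\frac12,1\}$, is some word accepted with probability greater than $\frac12$?

Let $Q$ be its set of states. On the letter $a$, the state $q$ moves to each of two states $q^a_1,q^a_2$, possibly equal, with probability $\frac12$. Let $\Pr_w(q)$ be the probability of being in $q$ after the word $w$.

**Programs.** We describe the threshold automaton by a *program* over a finite set of *roles*. A program is a finite directed graph without parallel edges. Each vertex $u$ *excludes* a set of roles, which is empty unless stated otherwise. Each edge carries a relation on roles.

The locations are the pairs $(u,x)$ of a vertex and a role, together with $\mathit{bad}$ and a sink. Let $S_u$ be the set of pairs $(u,x)$ such that $u$ does not exclude $x$. The rules are as follows.

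- For each edge from $u$ to $u'$ and each $(x,x')$ in its relation, there is a rule from $(u,x)$ to $(u',x')$ with guard $\#S_u\ge N-t$.
- For a distinguished vertex $\mathit{fin}$, there is a rule from each $(\mathit{fin},x)$ to $\mathit{bad}$ with guard $\#S_{\mathit{fin}}\ge N-t$.
- Every location has an unguarded rule to the sink.

**The construction.** The roles are $\mathit{old}(q)$ and $\mathit{new}(q)$ for $q\in Q$, and $\mathit{spare}$. Each may carry one of the tags $Y_1,Y_2,W,Z_1,Z_2$. Processes start at the vertex $\mathit{start}$ in the role $\mathit{old}(q_0)$, where $q_0$ is the start state.

From $\mathit{start}$, the program may go to $\mathit{fin}$, which excludes all roles except $\mathit{old}(q)$ for accepting $q$. Alternatively, it chooses a letter $a$, and for each $q\in Q$ in turn performs one of two operations.

- *Discard.* The role $\mathit{old}(q)$ becomes $\mathit{spare}$.
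- *Split.* First, $\mathit{old}(q)$ takes one of the tags $Y_1,Y_2,W$, and every other role takes one of $Z_1,Z_2$. Next come four vertices, one for each $(i,j)\in\{1,2\}^2$, which exclude the roles tagged $Y_i$ or $Z_j$. Finally, a role tagged $Y_i$ becomes $\mathit{new}(q^a_i)$, a role tagged $W$ becomes $\mathit{spare}$, and the other roles drop their tags.

After all states have been treated, each $\mathit{new}(q)$ becomes $\mathit{old}(q)$ and the program returns to $\mathit{start}$. Roles that are not mentioned in a step stay unchanged. Parallel edges are avoided by inserting vertices.

**If $\mathit{bad}$ is reachable, some word is accepted with probability above $\frac12$.** Both resilience conditions imply $N>2t$, and hence $N-t>N/2$. The sets $S_u$ are disjoint, so in each round at most one of their guards holds.

Let $u_0,u_1,\dots,\mathit{fin}$ be the vertices visited by a process that reaches $\mathit{bad}$. Call a process *active* in round $i$ if it is at $u_i$. Processes at other vertices must move to the sink. So a process that is active in round $i+1$ was active in round $i$, and has followed the edge from $u_i$ to $u_{i+1}$.

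Consider a split on this path. Just after the tagging, let $y_i$ and $z_j$ be the numbers of active processes tagged $Y_i$ and $Z_j$. Let $x$ be the number tagged $Y_1$, $Y_2$ or $W$. These groups can only shrink during the four tests, so the test $(i,j)$ implies
$$(x-y_i)+z_{3-j}>N/2 .$$
Adding the inequalities for $j=1,2$ gives
$$2(x-y_i)+z_1+z_2\ >\ N\ \ge\ x+z_1+z_2 ,$$
and thus $y_i<x/2$.

By induction, whenever the program is at $\mathit{start}$ after the letters $w$, at most $N\Pr_w(q)$ active processes have the role $\mathit{old}(q)$. The guard at $\mathit{fin}$ needs more than $N/2$ processes in accepting roles. So the word that has been read is accepted with probability greater than $\frac12$.

**If $w$ is accepted with probability above $\frac12$, then $\mathit{bad}$ is reachable.** Let $N=2t+1$. That is, take $n=2t+1$ in the benign case, and $n=3t+1$ with $f=t$ in the Byzantine case. All processes follow the same path, which spells $w$.

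When $x\le1$ processes have the role $\mathit{old}(q)$, discard them. Otherwise split them with $y_1=y_2=\lfloor x/2\rfloor-1$, and divide the other $N-x$ processes as evenly as possible between $Z_1$ and $Z_2$. Then
$$y_i+z_j\ \le\ \frac x2-1+\frac{N-x+1}{2}\ =\ t,$$
so all four tests succeed.

Each operation makes at most three processes spare. At the end, at most $3|Q||w|$ processes are spare, and each role $\mathit{old}(q)$ has at most $N\Pr_w(q)$ processes. Hence the accepting roles have at least
$$N\sum_{q\text{ accepting}}\Pr\nolimits_w(q)-3|Q||w|$$
processes. For large $t$, this exceeds $N/2$, so the number is at least $t+1=N-t$. The guard at $\mathit{fin}$ holds, and $\mathit{bad}$ is reached. ∎

## C. Detailed Proofs for Section 7

### C.1 Highest Timestamps

Let $E_0,E_1,\dots$ be sets of rules such that the sources of $E_0$ are initial, and the targets of $E_i$ are exactly the sources of $E_{i+1}$. Nodes, trajectories along the sequence and recurrence are defined as in Sections 4 and 5. For a node $(\ell,i)$, let $h_i(\ell)$ be the highest timestamp with which a trajectory along the sequence reaches it. Call a path to the node *best* if it attains this value.

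**Lemma C.1.** *If the sequence is a recurrent lasso with prefix length $s$ and period $P$, there are $K'\le|L|\,(s+4\cdot3^{|L|^2}P)$ trajectories along it such that every node is reached by a best path among them.*

*Proof.* For each pair of locations $(u,v)$, record whether some path crosses the loop from $u$ to $v$, and whether some such path stamps. These records form a monoid with at most $3^{|L|^2}$ elements. Replace the loop by an idempotent power, and write $P$ for the new period. As in Lemma 5.2, the loop relation is now an equivalence. All paths through a given node of the loop stay in the same class.

Call a class *fresh* if some path that crosses one copy of the loop within this class stamps. By concatenating three copies and using idempotence, any two locations of a fresh class are then joined by a stamping path across one copy.

For each node before copy $1$, take a best path and extend it arbitrarily. For each node $x=(\ell,i)$ in copy $j\in\{1,2,3\}$, take a best path to $x$ and extend it to the end of copy $j$. Cross copy $j+1$ back to the location where the path entered copy $j-1$, and repeat these three copies forever. We show that this trajectory is best at $x_q=(\ell,i+3Pq)$ for every $q\ge0$. This covers all remaining nodes.

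Suppose that the class of $x$ is not fresh. Any path to $x_q$ keeps the timestamp with which it entered copy $0$. Since $j\ge1$, its part before copy $0$ can also be continued to $x$. So its timestamp is at most $h_i(\ell)$, which is the timestamp that our trajectory keeps.

Suppose that the class is fresh. A best path to a node of this class in a copy $j'\ge1$ stamps in copy $j'-1$ or in copy $j'$. Otherwise we could improve it by replacing its part in copy $j'-1$ with a stamping path. Apply this to a best path to $x_q$. Shift its part in the last two copies back by $3Pq$ rounds, and extend it backwards to round $0$. This gives a path to $x$, and shows that
$$h_{i+3Pq}(\ell)\le h_i(\ell)+3Pq .$$
Our trajectory attains the right-hand side, because its last stamp before $x$ lies in the repeated part. ∎

### C.2 Eliminating Timestamps

The *rank* of a number $k$ in round $i$ is the number of distinct values $h_i(\ell)$ that are less than $k$. Write $\mathit{rk}_i(\ell)$ for the rank of $h_i(\ell)$. Then $k\le h_i(\ell)$ if and only if the rank of $k$ is at most $\mathit{rk}_i(\ell)$. In particular, the timestamp of every process has a rank below $|L|$.

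The value $h_{i+1}(\ell)$ is $i+1$ if a stamping rule of $E_i$ enters $\ell$. Otherwise it is the maximum of $h_i$ over the sources of the rules of $E_i$ that enter $\ell$. So $E_i$ and $\mathit{rk}_i$ determine which old values survive, whether a new highest value appears, and $\mathit{rk}_{i+1}$. They also determine the new rank of a process from its old rank and the rule it takes.

We define an automaton $\mathcal A^\circ$ and a formula $\psi^\circ$ without timestamps.

- The locations are triples $(\ell,b,r)$ of a location, a rank and the last rule taken. The initial locations are $(\ell,0,\bot)$ with $\ell\in I$.
- Additional control variables encode a set $E\subseteq\mathcal R$ and a function $\mathit{rk}$.
- Each rule $r$ of $\mathcal A$ gives rules from $(r.\mathit{from},b,\cdot)$ to $(r.\mathit{to},b',r)$. They require the condition of $r$, that $r\in E$, and that $b'$ is the updated rank.
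- A guard $\#S\ge\theta$ counts the triples whose first component is in $S$.
- A guard $\mathrm{top}(T,S,\theta)$ is replaced by the disjunction, over all $\ell\in T$ and all ranks $b$, of
$$\ell\text{ is a source of }E\ \wedge\ \mathit{rk}(\ell)=b\ \wedge\ \#\{(\ell',b',\cdot):\ell'\in S,\ b'\le b\}\ge\theta .$$
- The formula $\psi^\circ$ is the translation of $\psi$, with three further conjuncts. Initially $\mathit{rk}=0$. In each round, $\mathit{rk}$ is updated as described above. Whenever $r\in E$, some process is in a location $(\cdot,\cdot,r)$ in the next round.

The updates are computed by Boolean circuits of polynomial size, whose gates we name by further control variables. So $\mathcal A^\circ$ and $\psi^\circ$ have polynomial size.

### C.3 Proof of Theorem 7.2

Let $L^\circ$ be the set of locations of $\mathcal A^\circ$. Choose $m\ge2(|L^\circ|+1)/\varepsilon$, and consider the types of $\mathcal A^\circ$.

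For a bounded type, we model check $\mathcal A$ itself. There are at most exponentially many processes, and only the order of their timestamps matters. So exponential space suffices. For an unbounded type, we search for an abstract counterexample of $\mathcal A^\circ$ and $\psi^\circ$ as in Appendix A.

**Answer (a) is right.** Take a counterexample of $\mathcal A$. Annotate it with the sets $E_i$ of rules that are used, the functions $\mathit{rk}_i$, and the rank and last rule of each process. A process at $\ell$ has a timestamp of at most $h_i(\ell)$. So whenever a $\mathrm{top}$ guard holds, its translation holds. By monotonicity, we obtain a counterexample of $\mathcal A^\circ$ for the same parameters. If their type is unbounded, the search succeeds by Proposition 4.5. If it is bounded, the exact check succeeds.

**Answer (b) is right.** Take an abstract counterexample of $\mathcal A^\circ$ of unbounded type, and let $E_i$ be the sets encoded by its control variables. The conditions of the rules and the last conjunct of $\psi^\circ$ ensure that $E_i$ is exactly the projection to $\mathcal A$ of the rules in step $i$.

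In the folded loop of the abstract counterexample, every edge lies on a closed walk. This is preserved by projection, so $E_0,E_1,\dots$ is a recurrent lasso. By induction on the round, the control variables encode the true functions $\mathit{rk}_i$, and each trajectory along the abstract lasso carries the true rank of its timestamp.

Let $K$ and $K'$ be given by Lemmas 5.2 and C.1. Choose a small admissible $\mathbf p$ of the type with
$$N=N(\mathbf p)\ge K'+m(K+m)\qquad\text{and}\qquad N\ge2K'/\varepsilon .$$
Apply Theorem 5.3 with slack $\varepsilon/2$ and $M=N-K'$. Project these $M$ trajectories to $\mathcal A$, and add the $K'$ trajectories of Lemma C.1.

By (a), each guard of $\mathcal A^\circ$ in $\lambda_i$, with threshold $\theta\le N$, is met by at least
$$(N-K')\Bigl(\frac\theta N-\frac\varepsilon2\Bigr)\ \ge\ \theta-\frac{\varepsilon N}2-K'\ \ge\ \theta-\varepsilon N$$
processes. The added trajectories visit only locations that are already occupied. Together with (b) and (c), this shows that every ordinary guard of $\mathcal A$ whose translation is in $\lambda_i$ $\varepsilon$-holds.

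Suppose that the translation of $\mathrm{top}(T,S,\theta)$ is true in $\lambda_i$, through the location $\ell\in T$. Then at least $\theta-\varepsilon N$ processes in $S$ have timestamps of at most $h_i(\ell)$. One of the added trajectories is at $\ell$ with timestamp exactly $h_i(\ell)$. So the $\mathrm{top}$ guard $\varepsilon$-holds. By monotonicity, we have an $\varepsilon$-counterexample of $\mathcal A$.

Finally, a $\mathrm{top}$ guard that $\varepsilon$-holds with threshold $N-kt$ holds exactly with threshold $N-k(t+\lfloor\varepsilon N\rfloor)$. The proof of Theorem 6.2 therefore carries over. ∎
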